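\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\var}{{{\mathbb P}_\Sigma}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Noether-Lefschetz loci in toric threefolds]{Noether-Lefschetz loci in
toric threefolds:\\[6pt] a linear algebra proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Green and Voisin, smooth surfaces of degree $d\ge4$ in $\PP^3$
with Picard number greater than 1 occur in codimension at least $d-3$. Bruzzo
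and Grassi stated a toric version, with lower bound $n$, for surfaces of class
$-K+n\eta$, where $\eta$ is ample and 0-regular. We give a short proof in which
the cohomology of kernel bundles is replaced by the existence of an eigenvalue.
The toric statement needs a correction: in a rational normal scroll, the
surfaces containing a minimal section can form a component of codimension 2,
with $n$ arbitrarily large. We prove that every other component has codimension
at least $n+1$, and compute the codimension of the exceptional family. This
gives the bound of Bruzzo and Grassi in every case in which it is true.
\end{abstract}

\maketitle

\section{Introduction}

For $d\ge 4$, the smooth surfaces of degree $d$ in $\PP^3$ whose Picard number
exceeds 1 form a countable union of proper subvarieties, the Noether-Lefschetz
locus. Its components have codimension at least $d-3$, as shown by Green
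\cite{G84,G88} and Voisin \cite{V88}.

Let now $\var$ be a projective simplicial toric threefold with anticanonical
class $\beta_0$. Let $\eta$ and $\beta=\beta_0+n\eta$, with $n\ge0$, be ample
Cartier classes. Denote by $U_\eta(n)$ the locus of quasi-smooth surfaces of
class $\beta$ whose Picard number exceeds that of $\var$. The main theorem of
Bruzzo and Grassi \cite[Thm.~4.12]{BG} asserts that, if $\eta$ is primitive and
$\beta$ is 0-regular with respect to $\eta$, then
\begin{align}
\codim U_\eta(n)&\ge n+1 &&\text{if $\eta$ is $(-1)$-regular,}\label{first}\\
\codim U_\eta(n)&\ge n &&\text{if $\eta$ is $0$-regular.}\label{second}
\end{align}
Theorems 4.11 and 4.15 of that paper have the same conclusion under other
conditions on $\beta$. Lanza and Martino \cite{LM} simplified the argument and
stated the bound $n+1$ in both cases; Bruzzo and Montoya \cite{BM} carried it to
higher dimensions. All of these follow \cite{G88}. One shows that a kernel
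bundle is 1-regular, bounds the regularity of its exterior powers by means of
linear resolutions, and transfers the resulting vanishings along a flag of base
point free linear systems.

We replace those steps by one short lemma of linear algebra. However,
\emph{inequality \eqref{second} is false as stated}, and so is the sharper bound
of \cite{LM,BM}; see Example \ref{counter}. The earlier proofs use that the
Jacobian ideal of a quasi-smooth surface has no base points in degree $\beta$,
and this can fail (Remark \ref{gap}).

Only one family of surfaces is responsible. Call $(\var,\eta)$ a \emph{scroll}
if
\[
\var=\PP\bigl(\cO_{\PP^1}(a)\oplus\cO_{\PP^1}(a+e_1)\oplus
\cO_{\PP^1}(a+e_2)\bigr),\qquad a\ge1,\quad 0\le e_1\le e_2,
\]
and $\eta$ is the tautological class. A \emph{directrix} is a section of
$\var\to\PP^1$ of the least possible $\eta$-degree, namely $a$. Let $\cD$ be the
family of smooth surfaces of class $\beta$ containing a directrix. The following
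results assume that $\eta$ is 0-regular, and need no regularity, vanishing or
surjectivity hypothesis on $\beta$.

\smallskip\noindent{\bf Theorem \ref{main}.} {\em Every irreducible subvariety
$Z\subset U_\eta(n)$ has codimension at least $n+1$, unless $(\var,\eta)$ is a
scroll and $Z\subset\cD$.}

\smallskip\noindent{\bf Proposition \ref{exceptional}.} {\em For a scroll,
$\cD$ is an irreducible subvariety of $U_\eta(n)$ of codimension $na+1-\sigma$,
where $\sigma=\max(e_1-1,0)+\max(e_2-1,0)$.}

\smallskip\noindent{\bf Corollary \ref{bounds}.} {\em If $\eta$ is
$(-1)$-regular, or if $\var$ is Fano, then $\codim U_\eta(n)\ge n+1$. Inequality
\eqref{second} fails exactly for the scrolls with $\sigma\ge n(a-1)+2$; in
particular it holds whenever $\beta_0$ is nef.}

\smallskip
The proof starts, like the earlier ones, from the infinitesimal method of
Carlson, Green, Griffiths and Harris \cite{CGGH}, adapted to toric varieties in
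\cite{BC,BG1}. As in \cite{V89}, we regard a Hodge class as a linear functional
$\lambda$ on polynomials, and must bound from below the rank of the pairing
$(g,h)\mapsto\lambda(gh)$. The new step is Lemma \ref{pencil}. If the rank is
too small, an induction reduces us to the case where every linear form $y$ with
$y\lambda\neq0$ acts as an isomorphism between two fixed vector spaces. A pencil
of square matrices has a singular member, so the $y\lambda$ are all
proportional. In $\PP^3$ this makes $\lambda$ the evaluation at a singular point
of the surface, and the Green-Voisin bound follows. Neither Koszul cohomology
nor the theorems of Macaulay and Gotzmann, used in \cite{G89}, are needed.

The remark on pencils is the simplest case of Hopf's lemma on bilinear maps.
Finding points from the eigenvalues of multiplication maps is also familiar from
the theory of Hankel and moment matrices, see e.g.\ \cite{LaMo}. To our
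knowledge the induction is new.

Section \ref{prelim} recalls the Hodge theory. Section \ref{regularity} lists
the possible pairs $(\var,\eta)$, using the classification of lattice polytopes
of degree at most one \cite{BN}. Theorem \ref{main} is proved in Section
\ref{loci}. Section \ref{small} treats the family $\cD$ and the counterexamples.

\section{Preliminaries}\label{prelim}

\subsection{Surfaces in $\var$}
We work over $\C$. Let $S=\bigoplus_\delta S_\delta$ be the Cox ring of $\var$,
graded by the class group, and put $\alpha=\beta-\beta_0=n\eta$. For
$f\in S_\beta$, let $X_f$ be the surface $f=0$ and let $J(f)\subset S$ be the
ideal generated by the partial derivatives of $f$. The surface is
\emph{quasi-smooth} if these derivatives have no common zero outside the
irrelevant locus. Such polynomials $f$ form an open set $B\subset S_\beta$.

We regard $U_\eta(n)$ as a subset of $B$. Its \emph{components} are the maximal
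irreducible closed subvarieties of $B$ contained in it, and $\codim U_\eta(n)$
is the least of their codimensions. All codimensions are taken in $B$. They do
not change on passing to the moduli space used in \cite{BG}, see Remark
\ref{moduli}.

\subsection{Functionals}
If $\lambda$ is a linear functional on $S_{\delta+\delta'}$ and
$g\in S_\delta$, we write $g\lambda$ for the functional $h\mapsto\lambda(gh)$ on
$S_{\delta'}$. A product of vector spaces means the span of the products of
their elements. The \emph{rank of $\lambda$ on $S_\delta\times S_{\delta'}$} is
the rank of the pairing $(g,h)\mapsto\lambda(gh)$, that is,
$\dim S_\delta\lambda$.

\subsection{Hodge classes}
For $f\in B$ there is an orthogonal decomposition of Hodge structures
$H^2(X_f,\Q)=H^2(\var,\Q)\oplus H_f$, and the $H_f$ form a variation of Hodge
structure over $B$. One has $f\in U_\eta(n)$ exactly when $H_f$ contains a
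nonzero rational class of type $(1,1)$. Let $\Omega$ be the Euler 3-form of
$\var$, which has degree $\beta_0$. We use the toric form of Griffiths' residue
theorem.

\begin{thm}[{\cite[Thms.~9.7, 10.6, 10.13]{BC}}]\label{residue}
Let $f\in B$. For $g\in S_\alpha$ the class $\Res(g\Omega/f)$ has type $(2,0)$.
Sending $g\in S_{\alpha+\beta}$ to the $(1,1)$-part of $\Res(g\Omega/f^2)$
gives an isomorphism $(S/J(f))_{\alpha+\beta}\simeq H_f^{1,1}$.
\end{thm}

The following consequence is standard \cite{CGGH}.

\begin{prop}\label{hodge}
Let $f$ be a smooth point of an irreducible subvariety $Z\subset U_\eta(n)$.
There is a nonzero functional $\lambda$ on $S_{\alpha+\beta}$ which vanishes on
$J(f)_{\alpha+\beta}$ and has rank at most $\codim Z$ on
$S_\alpha\times S_\beta$.
\end{prop}

\begin{proof}
Trivialize the local system of the $H_{f'}$ for $f'$ near $f$. Each nonzero
rational class has type $(1,1)$ on a closed analytic subset, and these countably
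many subsets cover $Z$ near $f$. By Baire's theorem and analytic continuation,
one such class $\gamma$ has type $(1,1)$ on a neighbourhood of $f$ in $Z$. Set
\[
\lambda(g)=\langle\gamma,\Res(g\Omega/f^2)\rangle,\qquad g\in S_{\alpha+\beta}.
\]
The intersection form is nondegenerate on $H^{1,1}_f$, so by Theorem
\ref{residue} this functional is nonzero and vanishes on $J(f)_{\alpha+\beta}$.

For $g\in S_\alpha$, the function
$f'\mapsto\langle\gamma,\Res(g\Omega/f')\rangle$ vanishes on $Z$ near $f$. Up to
a constant factor it is the integral of $g\Omega/f'$ over a fixed 3-cycle in
$\var\setminus X_f$, so its derivative at $f$ in the direction $h\in S_\beta$ is
$-\lambda(gh)$. Hence $\lambda(gh)=0$ for all $g\in S_\alpha$ and $h\in T_fZ$.
\end{proof}

\section{Regularity and scrolls}\label{regularity}

\subsection{Toric threefolds with a 0-regular class}
A Cartier class $\delta$ is \emph{$m$-regular} with respect to $\eta$ if
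$H^q(\var,\cO(\delta+(m-q)\eta))=0$ for all $q>0$. An $m$-regular class is also
$(m+1)$-regular \cite[Thm.~1.8.5]{Laz}. From now on $\eta$ is 0-regular with
respect to itself, which covers both \eqref{first} and \eqref{second}. Note that
$\beta_0=\beta-n\eta$ is Cartier.

\begin{prop}\label{list}
The pair $(\var,\eta)$ is $(\PP^3,\cO(1))$, $(\PP[1,1,2,2],\cO(2))$, or a
scroll.
\end{prop}

\begin{proof}
Let $\Delta$ be the polytope of $\eta$. The number of interior lattice points of
$2\Delta$ is $h^3(\cO(-2\eta))=0$ \cite[Thm.~9.2.7]{CLS}. By
\cite[Thm.~2.5]{BN}, a lattice 3-polytope with this property is either the
pyramid over twice the standard triangle, or the Cayley polytope of three
segments of lengths $h_0,h_1,h_2\ge0$.

The pyramid gives $\PP[1,1,1,2]$, where $\beta_0$ is not Cartier. If exactly one
$h_i$ is zero, then $\Delta$ is a pyramid over a quadrilateral and $\var$ is not
simplicial. If two are zero we get $(\PP[1,1,h,h],\cO(h))$, where
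$\beta_0=\cO(2h+2)$ is Cartier only for $h=1,2$. If none is zero we get a
scroll.
\end{proof}

\begin{rem}\label{moduli}
The stabilizer of $X_f$ in $\operatorname{Aut}(\var)$ is finite for every
$f\in B$. Indeed, its identity component is a linear algebraic group, so it acts
trivially on $X_f$, which has $h^{2,0}>0$ and is not uniruled. It then acts
trivially on $\var$, because $X_f$ is irreducible and spans the projective space
in which $|\eta|$ embeds $\var$. Thus all orbits have the same dimension, and
codimensions in $B$ agree with codimensions in the moduli space.
\end{rem}

\subsection{Cox rings}\label{cox}
For a scroll, put $e_0=0$ and $e=e_1+e_2$. Let $F$ be the class of a fibre and
$L=\eta-aF$. Then
\[
S=\C[s,t,x_0,x_1,x_2],\qquad \deg s=\deg t=F,\qquad\deg x_i=L-e_iF,
\]
and the irrelevant locus is $\{s=t=0\}\cup\{x_0=x_1=x_2=0\}$. The directrices
are the curves $C_\xi=\{(s,t,\xi)\}$, where $0\ne\xi\in\C^3$ and $\xi_i=0$
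whenever $e_i>0$. They are parametrized by a projective space, so $\cD$ is
closed in $B$. We have $L\cdot C_\xi=0$, $F\cdot C_\xi=1$ and
\begin{equation}\label{classes}
\beta_0=3L+(2-e)F,\qquad \beta=(n+3)L+bF,\qquad b=na+2-e.
\end{equation}
Since $\beta$ is ample, $b=\beta\cdot C_\xi\ge1$.

For $\PP^3$ and $\PP[1,1,2,2]$ we put $L=\eta$ and $F=0$. In all cases the nef
Cartier classes are the $kL+cF$ with $k,c\ge0$, so $\alpha-nL$ and $\beta-nL$
are nef. Setting $V=S_L$, we have
\begin{equation}\label{mult}
S_{kL+cF}=S_{cF}V^k\qquad (k,c\ge0).
\end{equation}
For a scroll this holds because a monomial of that degree is
$x_{i_1}\cdots x_{i_k}$ times a monomial in $s,t$ of degree
$c+e_{i_1}+\dots+e_{i_k}$. In the other two cases every monomial of degree $kL$
is plainly a product of $k$ monomials of degree $L$. It follows that
$S_\delta S_{\delta'}=S_{\delta+\delta'}$ for all nef Cartier classes
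$\delta,\delta'$.

\section{Noether-Lefschetz loci}\label{loci}

\subsection{Two lemmas}

\begin{lemma}\label{pencil}
Let $m\ge0$, and let $\delta,\delta'$ be Cartier classes such that $\delta-mL$
and $\delta'-mL$ are nef. Let $\lambda$ be a nonzero functional on
$S_{\delta+\delta'}$ of rank at most $m$ on $S_\delta\times S_{\delta'}$. Then
there are an integer $j$ with $0\le j<m$ and an element $u\in V^j$ such that
$\dim Vu\lambda=1$.
\end{lemma}

\begin{proof}
We use induction on $m$. As $S_\delta S_{\delta'}=S_{\delta+\delta'}$, the rank
is positive, so the case $m=0$ is vacuous. Let $m\ge1$ and put
\[
E=S_\delta\lambda,\qquad E'=S_{\delta-L}\lambda .
\]
Take $y\in V$ with $y\lambda\ne0$; such elements exist by \eqref{mult}. The
ranks of $y\lambda$ on $S_\delta\times S_{\delta'-L}$ and on
$S_{\delta-L}\times S_{\delta'}$ are $\dim yE$ and $\dim yE'$. If either is less
than $m$, we conclude by applying the induction hypothesis to $y\lambda$.

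So suppose that both are at least $m$, for every such $y$. Since $yE'\subset E$
and $\dim E\le m$, we get $E=yE'$, and $y$ is injective on $E$. Moreover
$VE=yVE'\subset yE$. Thus
\[
y\colon E\longrightarrow VE\quad\text{is an isomorphism whenever }y\lambda\ne0 .
\]
If $y\lambda$ and $z\lambda$ were linearly independent for some $y,z\in V$, then
$z-\tau y\colon E\to VE$ would be an isomorphism for every $\tau\in\C$. This is
false when $\tau$ is an eigenvalue of $y^{-1}z\colon E\to E$. Hence
$\dim V\lambda=1$, and we take $u=1$.
\end{proof}

\begin{lemma}\label{rankone}
Let $f\in B$ and $\delta=\alpha+\beta-jL$ with $0\le j<n$. Suppose that a
functional $\mu$ on $S_\delta$ vanishes on $J(f)_\delta$ and satisfies
$\dim V\mu=1$. Then $(\var,\eta)$ is a scroll and $X_f$ contains a directrix.
\end{lemma}

\begin{proof}
Write $\delta=kL+cF$ and choose $y\in V$ with $y\mu\ne0$. There is a functional
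$\pi$ on $V$, with $\pi(y)=1$, such that $v\mu=\pi(v)\,y\mu$ for all $v\in V$.
With $\nu=y^k\mu$ we obtain
\begin{equation}\label{product}
\mu(g\,v_1\cdots v_k)=\nu(g)\,\pi(v_1)\cdots\pi(v_k),
\qquad g\in S_{cF},\quad v_i\in V .
\end{equation}
By \eqref{mult} this formula determines $\mu$; in particular $\nu\ne0$.

\smallskip
\emph{Case 1: $\var$ is $\PP^3$ or $\PP[1,1,2,2]$.} Here $\pi$ is the evaluation
at some $p\in\C^4\setminus\{0\}$. For $\PP^3$ this is clear. For $\PP[1,1,2,2]$,
with variables $s,t$ of weight 1, it holds because \eqref{product} gives
$\pi(s^2)\pi(t^2)=\pi(st)^2$. So $\mu$ is a nonzero multiple of the evaluation
at $p$, and $J(f)_\delta$ vanishes at $p$.

If a variable of weight 1 is nonzero at $p$, multiplying by its powers shows
that all derivatives of $f$ vanish at $p$. Otherwise a variable of weight 2 does
this for the derivatives of even weight, and those of odd weight vanish at $p$
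automatically. Either way $X_f$ is not quasi-smooth, a contradiction.

\smallskip
In the remaining cases $(\var,\eta)$ is a scroll. By \eqref{classes},
\[
k>n+3,\qquad c=b+na=2b+e-2 .
\]
Each derivative of $f$ has degree $k'L+c'F$ with $k'\le n+3$, where $c'=b-1$ for
$\partial_sf$ and $\partial_tf$, and $c'=b+e_i$ for $\partial_{x_i}f$. Thus
$k'<k$ and $c'\le b+e_2\le c+1$.

\smallskip
\emph{Case 2: $\pi$ is nonzero on $S_FS_{L-F}$.} After a linear change of $s,t$
there is $w\in S_{L-F}$ with $\pi(sw)=1$ and $\pi(tw)=0$. By \eqref{product},
\[
\nu(sg)\,\pi(tw')=\nu(tg)\,\pi(sw'),\qquad g\in S_{(c-1)F},\quad w'\in S_{L-F}.
\]
Taking $w'=w$ shows that $\nu$ kills the multiples of $t$, so $\nu(s^c)\ne0$.
Taking $g=s^{c-1}$ then shows that $\pi$ kills the multiples of $t$. Hence $\pi$
is the evaluation at
\[
p=\bigl(1,0,\pi(x_0),\pi(s^{e_1}x_1),\pi(s^{e_2}x_2)\bigr),
\]
and so are $\nu$ and $\mu$, up to a nonzero factor. The point $p$ is not in the
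irrelevant locus, and $s(p)=w(p)=1$. Multiplying a derivative of degree
$k'L+c'F$ by $w^{k-k'}s^{k-k'+c-c'}$ puts it in $J(f)_\delta$. So all
derivatives vanish at $p$, again a contradiction.

\smallskip
\emph{Case 3: $\pi$ vanishes on $S_FS_{L-F}$.} The only monomials of $V$ outside
this subspace are the $x_i$ with $e_i=0$. So $\pi$ is the restriction
$g\mapsto\bar g=g(s,t,\xi)$ to a directrix $C_\xi$, and \eqref{product} reads
$\mu(g)=\nu(\bar g)$. Let $I\subset\C[s,t]$ be the ideal generated by the
restrictions of the derivatives of $f$. As $\bar y=1$, the functional $\nu$
vanishes on $I_c$.

Suppose $\bar f\ne0$. Then $I$ contains a nonzero form $P$ of degree $b-1$,
namely $\partial_s\bar f$ or $\partial_t\bar f$. The generators of $I$ have
degree at most $b+e_2$ and no common zero on $\PP^1$, so $I$ also contains a
form $Q$ of degree $b+e_2$ prime to $P$. Two coprime binary forms generate all
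forms of degree at least $\deg P+\deg Q-1$, which here is $2b+e_2-2\le c$. This
forces $\nu=0$, a contradiction. Therefore $\bar f=0$, that is,
$C_\xi\subset X_f$.
\end{proof}

\subsection{The codimension bound}

\begin{thm}\label{main}
Let $\var$ be a projective simplicial toric threefold, $\eta$ a 0-regular ample
Cartier class, and $\beta=\beta_0+n\eta$, with $n\ge0$, an ample Cartier class.
Every irreducible subvariety $Z\subset U_\eta(n)$ satisfies
\[
\codim Z\ge n+1,
\]
unless $(\var,\eta)$ is a scroll and $Z\subset\cD$.
\end{thm}

\begin{proof}
Suppose $\codim Z\le n$. Let $f$ be a smooth point of $Z$, and take $\lambda$ as
in Proposition \ref{hodge}. Lemma \ref{pencil}, with
$(\delta,\delta',m)=(\alpha,\beta,n)$, gives $u\in V^j$ with $j<n$ and
$\dim Vu\lambda=1$. Since $J(f)$ is an ideal, Lemma \ref{rankone} applies to
$\mu=u\lambda$. So $(\var,\eta)$ is a scroll and $f\in\cD$. As $\cD$ is closed,
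$Z\subset\cD$.
\end{proof}

\section{The component of small codimension}\label{small}

\subsection{Surfaces containing a directrix}
The dimension count below is of the kind carried out for lines in
\cite[\S5]{BG}. It uses neither Section \ref{loci} nor Hodge theory.

\begin{prop}\label{exceptional}
If $(\var,\eta)$ is a scroll, then $\cD$ is a nonempty irreducible subvariety of
$U_\eta(n)$, and
\[
\codim\cD=na+1-\sigma,\qquad \sigma=\max(e_1-1,0)+\max(e_2-1,0).
\]
\end{prop}

\begin{proof}
Let $X$ be a smooth surface of class $\beta$ containing a directrix $C$. By
adjunction, $C^2=-2-na=-(b+e)$. On $\var$ we have $L^3=e$, $L^2F=1$ and $F^2=0$.
So, with $d=n+3$, the intersection matrix of $L,F,C$ on $X$ is
\[
\begin{pmatrix} de+b&d&0\\ d&0&1\\ 0&1&-(b+e)\end{pmatrix}.
\]
Its determinant $d^2(b+e)-(de+b)$ is positive. Hence $X$ has Picard number at
least 3, and $\cD\subset U_\eta(n)$. Since $C^2<0$, the surface contains only
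finitely many directrices.

Such surfaces exist. The linear system of surfaces of class $\beta$ through
$C=\{x_1=x_2=0\}$ contains $x_i^d\,\C[s,t]_{b+de_i}$ for $i=1,2$. By Bertini's
theorem its general member $X_f$ is smooth away from $C$. On $C$ the derivatives
$\partial_{x_1}f$ and $\partial_{x_2}f$ restrict to two general binary forms,
which have no common zero. So $X_f$ is smooth.

The directrices are parametrized by $\PP^\epsilon$, where $\epsilon$ is the
number of zeros among $e_1,e_2$. Containing a given one imposes $b+1$
independent linear conditions on $f$. So the pairs $(C,f)$ with $f|_C=0$ form a
vector bundle over $\PP^\epsilon$, and a nonempty open subset of it maps onto
$\cD$ with finite fibres. Therefore $\cD$ is irreducible, of codimension
$b+1-\epsilon=na+1-\sigma$.
\end{proof}

\begin{corol}\label{bounds}
Under the hypotheses of Theorem \ref{main}:
\begin{enumerate}
\item if $\eta$ is $(-1)$-regular, or if $\var$ is Fano, then
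$\codim U_\eta(n)\ge n+1$;
\item the inequality $\codim U_\eta(n)\ge n$ fails if and only if $(\var,\eta)$
is a scroll with $\sigma\ge n(a-1)+2$. In particular it holds if $\beta_0$ is
nef.
\end{enumerate}
\end{corol}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{exceptional}, a component of
codimension at most $n$ exists exactly when $(\var,\eta)$ is a scroll with
$na+1-\sigma\le n$, and this component is then $\cD$. On a scroll $\eta$ is not
$(-1)$-regular, because $H^3(\cO(-3\eta))$ is dual to
$S_{3\eta-\beta_0}=S_{(3a+e-2)F}\ne0$. By \eqref{classes}, a Fano scroll has
$e\le1$, so $\sigma=0$; and a scroll with $\beta_0$ nef has $e\le2$, so
$\sigma\le1$.
\end{proof}

\subsection{Examples}
On a scroll, $\cO(kL+cF)$ has no higher direct images on $\PP^1$ when $k\ge-2$.
Its direct image is then zero or a sum of line bundles of degree at least $c$.
So its $H^2$ and $H^3$ vanish, and its $H^1$ vanishes if $c\ge-1$. In
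particular $\eta$ is 0-regular. It is also primitive, and $\var$ is an Oda
variety by \eqref{mult}.

If $a=1$, the same vanishings show that $\beta$ is 0-regular with respect to
$\eta$ and that $H^2(\cO(\beta-\eta))=0$. Thus for $a=1$ and $b\ge1$ all
hypotheses of \cite[Thms.~4.11, 4.12]{BG}, of the theorem in \cite{LM} and of
\cite[Thm.~2.1]{BM} are satisfied.

\begin{ex}\label{counter}
Take $a=1$, $e_1=0$ and $e_2=n\ge3$, that is,
\[
\var=\PP\bigl(\cO(1)\oplus\cO(1)\oplus\cO(n+1)\bigr),\qquad \eta=L+F,\qquad
\beta=(n+3)L+2F .
\]
The class $\beta-2\eta$ is nef, so the hypotheses of \cite[Thm.~4.15]{BG} hold
as well. Nevertheless
\[
\codim U_\eta(n)=\codim\cD=2<n .
\]
The two conditions defining $\cD$ are easy to see. On the divisor
$\{x_2=0\}\simeq\PP^1\times\PP^1$ the polynomial $f$ restricts to
$s^2P_0+stP_1+t^2P_2$, where the $P_i$ are forms of degree $n+3$ in $x_0,x_1$.
The surface contains a directrix exactly when these three forms have a common
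root.
\end{ex}

\begin{ex}
Take $a=1$, $e_1=0$, $e_2=2$ and $n\ge1$, so that $\var$ is the crepant
resolution of $\PP[1,1,2,2]$. Then $\beta_0=3L$ is nef, $b=n$, and
$\codim\cD=n$. So the bound $n$ in Corollary \ref{bounds} cannot be raised to
$n+1$ for threefolds with nef anticanonical class.
\end{ex}

\begin{rem}\label{gap}
The proof of \cite[Thm.~4.11]{BG}, on which \cite{LM,BM} rely, deduces from
quasi-smoothness that $J(f)_\beta$ has no base points. This fails for every
$f\in\cD$ as soon as $e_2>0$. To see it, change coordinates so that $X_f$
contains $C=\{x_1=x_2=0\}$, and write
$J(f)_\beta=\sum_z S_{\deg z}\,\partial_zf$, where $z$ runs over the variables.
The derivatives with respect to $s,t,x_0$ vanish on $C$. The elements of
$S_{\deg x_2}$ also vanish on $C$, and those of $S_{\deg x_1}$ restrict to
constants. So the restriction of $J(f)_\beta$ to $C$ is spanned by a single form
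of degree $b\ge1$, and it has a base point.

If $\codim\cD\le n$, then $e_2\ge2$. Consequently, on the open subset of $B$
where $J(f)_\beta$ is base point free, which is where the earlier arguments
apply, Theorem \ref{main} gives the bound $n+1$ without exception.
\end{rem}

\end{document}
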